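\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cha}{char}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
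\newcommand{\bP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Up}{\Upsilon}
\newcommand{\La}{\Lambda}
\begin{document}
\title{Motivic invariants of quotient stacks\\ and torsion primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joyce extended motivic invariants $\Up$ of varieties, with values in a suitable $\Q$-algebra $\La$, to invariants $\Up'$ of Artin stacks satisfying $\Up'([X/G])=\Up(X)/\Up(G)$ for {\it special\/} groups $G$. We prove this formula for an arbitrary connected affine group $G$, provided $\Up$ satisfies one linear relation for $(\Z/p)^2$-covers at each torsion prime $p$ of $G$. At the characteristic, the relation is replaced by invariance under universal homeomorphisms. The condition is also necessary if the characteristic is not a torsion prime of $G$.

When $\La$ is an integral domain, we show that the relation can fail for at most one prime. Thus in characteristic zero, either the formula holds for all connected affine groups, or there is a prime $p$ such that it holds exactly for those of which $p$ is not a torsion prime. All these possibilities occur.
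\end{abstract}

\section{Introduction}

We work over an algebraically closed field $\K$. By a {\it motivic invariant\/} we mean a ring homomorphism $\Up$ from the Grothendieck ring of $\K$-varieties to a commutative $\Q$-algebra $\La$ in which $\ell=\Up(\bA^1)$ and all $\ell^n-1$ are units. Joyce \cite[Th.~4.10]{Joyc} proved that $\Up$ has a unique motivic extension $\Up'$ to finite type Artin stacks with affine stabilizers such that the {\it quotient formula}
\begin{equation}
\Up'([X/G])=\Up(X)/\Up(G)\qquad\text{for all $G$-varieties $X$}
\label{quot}
\end{equation}
holds for special groups $G$. This leaves out $\PGL_n$, most orthogonal and spin groups, and every exceptional group.

Our aim is to find, for each $\Up$, the connected affine groups which satisfy \eqref{quot}. The answer involves only finite covers. Call a prime $p\ne\cha\K$ {\it good\/} if
\begin{equation}
\Up(X)+p\,\Up(X/V)=\sum_{H\subset V,\ \#H=p}\Up(X/H)
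\label{brauer}
\end{equation}
whenever $V=(\Z/p)^2$ acts freely on a quasiprojective variety $X$. Call $p=\cha\K$ {\it good\/} if $\Up$ is invariant under universal homeomorphisms. Other primes are {\it bad}.

We prove three main results. Theorem \ref{main} says that \eqref{quot} holds for $G$ if all torsion primes of $G$ are good; special groups are the case of no torsion primes. Theorem \ref{converse} gives the converse when $\cha\K$ is not a torsion prime of $G$. Theorem \ref{onebad} says that if $\La$ is an integral domain, then {\it at most one prime is bad}.

For instance, every motivic invariant with values in a field satisfies \eqref{quot} either for all of $\SO_n$, $\Spin_n$ and $G_2$, or for all $\PGL_n$ with $n$ odd. In characteristic zero, the formulae for $G_2$, $\Spin_{100}$ and $\PGL_2$ are equivalent conditions on $\Up$, and so are those for $E_8$ and $\PGL_{30}$.

Roughly, the method is to treat $\Up$ as though it counted points. In \S\ref{s3} we single out the extensions of $\K$ which are {\it visible\/} to $\Up$, and show that \eqref{quot} holds exactly when $G$-torsors over visible fields are trivial. In \S\ref{s4} we constrain the Galois groups of these fields by computing classes of tori in two ways. Section \ref{s5} deduces that the torsors are trivial. The converse, in \S\ref{s6}, rests on computing the class of $\SL_1(A)$ for division algebras of degree $2$, $3$ and $5$.

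Versions of Joyce's theorem are due to To\"en \cite{Toen}, Behrend and Dhillon \cite{BeDh} and Ekedahl \cite{Eke1}. Multiplicativity for all connected groups is known for particular invariants: rational motives \cite[Th.~A.9]{BeDh} and cohomological Euler characteristics \cite[\S 2]{Eke1}. The closest earlier result is Ekedahl's theorem \cite{Eke2} that over $\mathbb C$ the universal invariant fails to be multiplicative for each connected non-special group. The case where $X$ is a point is a separate problem, settled for several groups in \cite{Berg,PiTa,TaVi}.

Several of our tools have precedents. Visible fields play a part like that of pseudo-finite fields in Denef and Loeser \cite{DeLo}. Classes of tori were related to Burnside rings by R\"okaeus \cite{Roka} and Scavia \cite{Scav}. Section \ref{s5} follows the classical approach through maximal tori, as in \cite[Ch.~6]{PlRa} and \cite{Ser3}. The formula in Proposition \ref{slone} was suggested by the motivic decompositions of Karpenko and Merkurjev \cite{KaMe}.

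\section{Background material}

All fields contain $\K$, so they contain all roots of unity. A {\it variety\/} is a reduced separated scheme of finite type over a field, and a scheme has the same class as its reduction. We write $C_n$ for a cyclic group of order $n$, and $[n]_q=1+q+\cdots+q^{n-1}$.

\subsection{Algebraic groups and Galois cohomology}

Let $G$ be a connected affine algebraic $\K$-group, and $G^{\rm ss}$ the derived group of its reductive quotient. Let $\tilde G\to G^{\rm ss}$ be the simply connected cover, with kernel $\mu$. The {\it torsion primes\/} of $G$ \cite{Bore} are the primes dividing the order of $\mu$, together with these primes for each simple factor of $\tilde G$:
\[
2\ \text{ for }B_n\ (n\ge3),\ D_n\ (n\ge4),\ G_2;\qquad
2,3\ \text{ for }F_4,E_6,E_7;\qquad 2,3,5\ \text{ for }E_8.
\]
Simply connected groups of types $A$ and $C$ are special.

\begin{dfn}
A field $E$ is {\it $p$-thin\/} if $E^\times/E^{\times p}$ has at most $p$ elements. It is {\it $p$-large\/} if some finite extension of $E$ is not $p$-thin.
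\end{dfn}

We use the following standard results.
\begin{itemize}
\item[(G1)] For $p=\cha\K$, being $p$-thin means being perfect. For other $p$, Kummer theory shows that $E$ is not $p$-thin if and only if it has a Galois extension with group $C_p^2$, and then it has one with group $\Z_p^2$. In both cases, failure to be $p$-thin passes to finite extensions.

\item[(G2)] (Merkurjev and Suslin \cite[Th.s 11.5, 12.2]{MeSu}.) For $p\ne\cha\K$, the group $\Br(E)[p]$ is generated by the symbol algebras $(a,b)$ of degree $p$. An element $c\in E^\times$ is a reduced norm from $(a,b)$ if and only if $(a,b,c)=0$ in $H^3(E,\Z/p)$. Hence $\Br(E)[p]=0$ if $E$ is $p$-thin; this last statement also holds for $p=\cha\K$.

\item[(G3)] Let the $E$-torus $T$ be split by a Galois extension $L$ with group $H$, and let $P\subseteq H$ be a Sylow $p$-subgroup. Then $H^1(E,T)$ is killed by $\#H$. It has no $p$-torsion if $\Br(L^P)[p]=0$, since then $L^\times$ and its tensor product with any lattice are cohomologically trivial $P$-modules \cite[IX, Th.s 8, 9]{Ser2}. In particular, it has no $p$-torsion if $E$ is algebraic over a field which is not $p$-large.

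\item[(G4)] (Steinberg \cite[\S 11]{Stei}; see also \cite[8.6]{BoSp} and \cite[Prop.~6.19]{PlRa}.) Let $G$ be semisimple and simply connected, $\xi\in H^1(E,G)$, and $T$ a maximal torus in the twist of $G$ by $\xi$. Then $T$ embeds in $G_E$ so that $\xi$ comes from $H^1(E,T)$.

\item[(G5)] Let $G$ be simple and simply connected, with $\cha\K$ not a torsion prime, and let $p$ be a torsion prime. Up to sign, every symbol $(a,b,c)\in H^3(E,\Z/p)$ is the Rost invariant of a $G$-torsor. For $p=2,3$ one uses octonion algebras and first Tits constructions, through subgroups $G_2,F_4$ of Dynkin index $1$. For $p=5$ one uses $C_5^3\subset E_8$. See \cite{GMS}, \cite[\S 8]{Gari} and \cite{GiQu}.
\end{itemize}

\subsection{Motivic invariants}

We fix the data of \cite[Assumption 4.1]{Joyc}.

\begin{ass}
$\La$ is a commutative $\Q$-algebra and $\Up:K_0(\Var_\K)\to\La$ is a ring homomorphism. The elements $\ell=\Up(\bA^1)$ and $\ell^n-1$ for $n\ge1$ are units.
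\end{ass}

For connected affine $G$, the Bruhat decomposition expresses $\Up(G)$ as a product of factors $\ell$ and $\ell^d-1$, so it is a unit. As in \cite[Prop.~1.1]{Eke1}, formula \eqref{quot} is equivalent to
\begin{equation}
\Up(P)=\Up(G)\Up(Y)\qquad\text{for all $G$-torsors $P\to Y$ of varieties.}
\label{tors}
\end{equation}
Indeed, \eqref{tors} is a case of \eqref{quot}. For the converse, stratify so that $[X/G]\cong[Y/\GL_n]$. Then $X\times_{[X/G]}Y$ is a $G$-torsor over $Y$ and a $\GL_n$-torsor over $X$.

\section{Counting points with $\Up$}
\label{s3}

We now attach to each field a ring in which varieties over that field can be counted. The main result, Proposition \ref{fubini}, lets us check identities one fibre at a time, at points over a restricted class of fields.

\subsection{Visible fields}

A {\it function\/} on a variety $Y$ over $F$ is an element of $M(Y)=K_0(\Var_Y)\otimes_\Z\La$. Write $f(y)$ for its pullback to a point $y$, and $\int_Yf$ for its pushforward to $\Spec F$.

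\begin{dfn}
A function $f$ on a $\K$-variety $Y$ is {\it null\/} if $\Up(\int_Zg^*f)=0$ for every morphism of $\K$-varieties $g:Z\to Y$. Null functions form an ideal, and are preserved by pullback and pushforward. For a field $F$ put
\[
R(F)=\varinjlim_A M(\Spec A)/(\text{null functions}),
\]
where $A$ runs over the finitely generated $\K$-subalgebras of $F$.
\end{dfn}

Thus $R(F)$ is a quotient of $M(\Spec F)$, the functor $R$ commutes with increasing unions, and $R(\K)=\La$.

\begin{lem}\label{spread}
Let $I\subseteq R(F)$ be an ideal generated by idempotents, and $f$ a function on an $F$-variety $Y$. If $f(y)\in I\cdot R(\kappa(y))$ for all $y\in Y$, then $\int_Yf\in I$.
\end{lem}

\begin{proof}
By noetherian induction we may assume $Y$ integral, with generic point $\eta$, and may shrink $Y$. Multiplying by $1-e$ for a suitable idempotent $e\in I$, we may assume $f(\eta)=0$ in $R(\kappa(\eta))$. After shrinking, $f$ is the pullback of a null function along a $\K$-morphism $g$ from $Y$ to a $\K$-variety. Both $Y$ and $g$ descend to a finitely generated $A\subset F$. So $\int_Yf$ comes from the pushforward of a null function to $\Spec A$, and vanishes in $R(F)$.
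\end{proof}

\begin{dfn}
An {\it obstruction\/} over $F$ is either $\Spec L$ for a finite field extension $L\ne F$, or a nontrivial torsor over $F$ under a connected affine $\K$-group. Let $J(F)\subseteq R(F)$ be the ideal generated by the classes of obstructions. Put $\bar R(F)=R(F)/J(F)$, and write $|X|\in\bar R(F)$ for the class of an $F$-variety $X$.

Call $F$ {\it visible\/} if $\bar R(F)\ne0$. Write $F'\succ F$ if $F'$ is a visible extension of $F$ and no obstruction over $F$ has an $F'$-point. Then $F$ is algebraically closed in $F'$, and there is a natural map $\bar R(F)\to\bar R(F')$. A {\it visible point\/} of an $F$-variety is a point with values in some $F'\succ F$.
\end{dfn}

A finite $F$-scheme $X$ has $|X|=\#X(F)$. Also $\bar R(\K)=\La$, and $F\succ\K$ for all visible $F$.

The ideal $J(F)$ is generated by idempotents. For a $G$-torsor $P$, this follows from $P\times P\cong P\times G$. For $X=\Spec L$, the variety of $m$ distinct ordered points in $X$ has class $\prod_{i<m}([X]-i)$. It is empty for large $m$, so $[X]$ satisfies a polynomial with distinct rational roots.

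\begin{prop}\label{fubini}
Let $f$ be a function on an $F$-variety $Y$. If $f(y)=0$ in $\bar R(F')$ for every visible point $y\in Y(F')$, then $\int_Yf=0$ in $\bar R(F)$. In particular, a function on a $\K$-variety is null if and only if it vanishes at all visible points.
\end{prop}

\begin{proof}
For $K\supseteq F$ put $R'(K)=R(K)/J(F)R(K)$. Suppose $\int_Yf\notin J(F)$. By Lemma \ref{spread} there is $y\in Y$ with $h=f(y)\ne0$ in $R'(\kappa(y))$. Say that $K\supseteq\kappa(y)$ {\it keeps\/} $h$ if $h\ne0$ in $R'(K)$. This property passes to increasing unions. If $X$ is a $K$-variety with $[X]h\ne0$ in $R'(K)$, then Lemma \ref{spread}, applied to the constant function $h$ on $X$, shows that some residue field of $X$ keeps $h$.

Start from $K_0=\kappa(y)$. Given $K_n$, well-order the isomorphism classes of $K_n$-varieties. For each in turn, pass to an extension over which it has a point and which keeps $h$, if one exists. Let $K_{n+1}$ be the union, and put $F'=\bigcup_nK_n$. Then $F'$ keeps $h$, and $[X]h=0$ in $R'(F')$ for every $F'$-variety with $X(F')=\emptyset$.

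So $J(F')h=0$. Since $J(F')$ is generated by idempotents, $h$ is nonzero in $R'(F')/J(F')R'(F')$. In particular $F'$ is visible. An obstruction over $F$ with an $F'$-point would have invertible class in this nonzero ring, namely a positive integer or some $\Up(G)$. But its class there is zero. Hence $F'\succ F$, and $f$ is nonzero at a visible point.

For the last statement, apply the first with $F=\K$ to all pullbacks of $f$.
\end{proof}

\begin{cor}\label{crit}
A connected affine group $G$ satisfies \eqref{quot} if and only if $H^1(F,G)=1$ for every visible field $F$.
\end{cor}

\begin{proof}
Condition \eqref{tors} says that $[P]-\Up(G)$ is a null function on $Y$ for every torsor $P\to Y$. At a visible point its value is $0$ if the fibre is trivial, and the unit $-\Up(G)$ otherwise. Every torsor over a field is such a fibre.
\end{proof}

\subsection{Rules for counting}

Let $F$ be visible. We write $\GL_1(B)$ for the algebraic group of units of a finite-dimensional algebra $B$. For $E/F$ finite separable and $X$ quasiprojective over $E$, put $|X|_E=|\Res_{E/F}X|$, where $\Res$ is Weil restriction. Besides Proposition \ref{fubini} we use these rules.
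\begin{itemize}
\item[(R1)] A variety with no visible points has class $0$. If the fibres of $X\to Y$ at all visible points have class $c\in\bar R(F)$, then $|X|=c|Y|$.

\item[(R2)] A simple field extension $L/F$ of degree $n$ remains a field over every $F'\succ F$. So $|\GL_1(L)|=\ell^n-1$. Likewise a central division algebra $A$ of prime degree $p$ remains division, and $|\GL_1(A)|=\ell^{p^2}-1$.

\item[(R3)] If $1\to S\to T\to T'\to1$ is an exact sequence of affine $E$-groups, and $T(EF')\to T'(EF')$ is onto for all $F'\succ F$, then $|T|_E=|S|_E|T'|_E$.

\item[(R4)] A nonzero polynomial over $\Q$ cannot vanish at $\ell^n\in\bar R(F)$ for infinitely many $n$. Indeed, these powers are distinct in any residue field of $\bar R(F)$.

\item[(R5)] Let $\tilde Y\to Y$ be a torsor under a finite group $H$. Any $\Q$-valued function of the conjugacy class of the decomposition group at a visible point is realized by a $\Q$-linear combination of the covers $\tilde Y/H'$. This holds because Burnside's table of marks is invertible.
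\end{itemize}

\begin{lem}\label{dihedral}
Let $E/F$ be finite separable, $p$ an odd prime, and $N/E$ a Galois extension with dihedral group of order $2p^n$. Let this group act on $O=\Z[\zeta]$, $\zeta=e^{2\pi i/p^n}$, by multiplication by $\zeta$ and by complex conjugation. Let $T,T'$ be the $E$-tori with cocharacter lattices $O$ and $(\zeta-\zeta^{-1})O$. Then
\[
|T|_E=[p]_t,\qquad |T'|_E=[p]_{-t},\qquad\text{where }t=\ell^{[E:F]p^{n-1}}.
\]
\end{lem}

\begin{proof}
Let $L_{n-1}\subset L_n$ be the subfields of degrees $p^{n-1},p^n$ fixed by the chosen reflection. Let $E'$ be the quadratic subextension of $N/E$. Then $T=\GL_1(L_n)/\GL_1(L_{n-1})$, so (R2), (R3) and Hilbert's Theorem 90 give $|T|_E=[p]_t$ and $|T|_{E'}=[p]_{t^2}$.

Conjugation changes the sign of $\zeta-\zeta^{-1}$, so $T'$ is the quadratic twist $(\Res_{E'/E}T)/T$. The connecting map $T'(EF')\to H^1(EF',T)$ has image killed by $2$. Its target embeds in $\Br(L_nF'/L_{n-1}F')$, so is killed by $p$. Thus the map is zero, and $|T'|_E=[p]_{t^2}/[p]_t=[p]_{-t}$.
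\end{proof}

\section{Good and bad primes}
\label{s4}

Here we translate goodness into a property of visible fields. We then show that two primes cannot both obstruct it over the same field, and study how it passes to finite extensions.

\subsection{A criterion for goodness}

\begin{dfn}
For $p\ne\cha\K$, a {\it $p$-defect\/} is a function $[X]+p-\sum_H[X/H]$ on $Y=X/V$, with $X,V,H$ as in \eqref{brauer}. For $p=\cha\K$, it is a function $[X]-1$ on $Y$, for $X\to Y$ a universal homeomorphism of $\K$-varieties. Let $\mathfrak b_p\subseteq\La$ be the ideal generated by the integrals of $p$-defects. Thus $p$ is good if and only if $\mathfrak b_p=0$.
\end{dfn}

Consider a $p$-defect at a visible point. If $p\ne\cha\K$, its value is $p$ when the decomposition group is $V$, and $0$ otherwise. If $p=\cha\K$, its value is $-1$ when the fibre has no rational point, and $0$ otherwise. Using Kummer covers of $\bG_m^2$ and the Frobenius map of $\bA^1$, we see that
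\begin{equation}
\text{a visible $F$ is $p$-thin}\iff\text{all $p$-defects vanish at all $F$-points.}
\label{thin}
\end{equation}

\begin{prop}\label{good}
The following are equivalent: {\rm(i)} $p$ is good; {\rm(ii)} every visible field is $p$-thin; {\rm(iii)} $\PGL_p$ satisfies \eqref{quot}.
\end{prop}

\begin{proof}
Defects pull back to defects, so (i) says that they are null. Hence (i) and (ii) are equivalent by \eqref{thin} and Proposition \ref{fubini}. By (G2) and Corollary \ref{crit}, (ii) implies (iii). Assume (iii), and suppose some visible $F$ is not $p$-thin.

First let $p\ne\cha\K$. By (G2), no visible field has $p$-torsion in its Brauer group. Choose $a,b\in F^\times$ independent modulo $p$-th powers. For $j\ge0$ put
\[
E=F(a^{1/p^j}),\qquad L=F(a^{1/p^{j+1}},b^{1/p}),\qquad V=\Gal(L/E)\cong C_p^2.
\]
If $S$ is an $E$-torus split by $L$, then $\Res_{E/F}S$ is split by the Galois $p$-extension $L/F$. So $H^1(EF',S)=0$ for $F'\succ F$ by (G3), and $|\cdot|_E$ is multiplicative on exact sequences of such tori.

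The primitive idempotents of $\Q[V]$ give a filtration of $\Z[V]$ by saturated sublattices. Its quotients are $\Z$ and $p+1$ ideals of $p$-power index in $\Z[\zeta_p]$. These ideals are principal, so the corresponding tori are $\GL_1(L_i)/\bG_m$, for the intermediate fields $L_i$ of degree $p$ over $E$. Hence
\[
q^{p^2}-1=(q-1)[p]_q^{\,p+1}\qquad\text{for }q=\ell^{p^j}.
\]
The two polynomials have different linear terms, which contradicts (R4).

Now let $p=\cha\K$, and take $L=F(b^{1/p})\ne F$. We use Oesterl\'e's group $U=\GL_1(L)/\bG_m$ \cite{Oest}. If $\partial$ is a nonzero $F$-derivation of $L$, then $x\mapsto\partial x/x$ embeds $U$ in the vector group $L$. The quotient is split unipotent of dimension $1$, so is $\bG_a$. The group $H^1(F',U)=\Br(LF'/F')$ consists of classes of index dividing $p$, so vanishes by (iii). Then (R3) gives $\ell^p=\ell[p]_\ell$. Thus the unit $\ell[p-1]_\ell$ is zero, a contradiction.
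\end{proof}

\subsection{Distinct primes}

\begin{prop}\label{onelarge}
A visible field is $p$-large for at most one prime $p$.
\end{prop}

\begin{proof}
Suppose $F$ is $p$-large and $r$-large, with $p\ne r$ and $p\ne\cha\K$. By (G1) there are separable extensions $E/F$ of arbitrarily large finite degree $n$ which are neither $p$-thin nor $r$-thin. Fix one.

Choose $L/E$ with group $V=C_p^2$, and let $L_0,\ldots,L_p$ be the intermediate fields of degree $p$. The lattices $\Z[V]\oplus\Z^p$ and $\bigoplus_{\#H=p}\Z[V/H]$ become isomorphic on inverting $p$. So there is an isogeny of $p$-power degree
\[
\iota:T=\GL_1(L\times E^p)\longrightarrow T'=\GL_1(L_0\times\cdots\times L_p).
\]
For a finite commutative $E$-algebra $B$ and an $E$-torus $S$, put $S^B=\Res_{B/E}(S_B)$.

If $r\ne\cha\K$, choose $N/E$ with group $C_r^2$, and put $B=N\times E^r$ and $B'=N_0\times\cdots\times N_r$ in the same way. If $r=\cha\K$, put $B=E$ and $B'=E(b^{1/r})\ne E$. In both cases there is a map $S^B\to S^{B'}$, natural in $S$, whose kernel and cokernel are killed by a power of $r$. As $\iota$ is invertible up to a power of $p$, it induces isomorphisms on these kernels and cokernels. We get an exact sequence
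\[
1\longrightarrow T^B\longrightarrow T^{B'}\times T'^B\longrightarrow T'^{B'}\longrightarrow1.
\]
Each term is the unit group of a product of simple extensions of $F$. By Hilbert's Theorem 90 and (R3),
\[
|T^B|_E\,|T'^{B'}|_E=|T^{B'}|_E\,|T'^B|_E.
\]
Both sides are products of factors $q^d-1$, where $q=\ell^n$ and the degrees $d$ depend only on $p,r$. Factors with $d=1$ occur in $|T^B|_E$ and nowhere else. So as polynomials in $q$, the left side has a nonzero linear term and the right side has none. This contradicts (R4).
\end{proof}

\begin{thm}\label{onebad}
For distinct primes $p,r$ we have $\mathfrak b_p\mathfrak b_r=0$. If $\La$ is an integral domain, at most one prime is bad.
\end{thm}

\begin{proof}
Let $f$ be a $p$-defect on $Y$ and $f'$ an $r$-defect on $Y'$. Every visible field is $p$-thin or $r$-thin, so by \eqref{thin} the function $f(y)f'(y')$ vanishes at all visible points of $Y\times Y'$. Hence $\int_Yf\cdot\int_{Y'}f'=0$.
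\end{proof}

\begin{ex}\label{examples}
Virtual Hodge and Poincar\'e polynomials have no bad primes. Indeed, $H^*_c(X/H)=H^*_c(X)^H$ for coefficients of characteristic zero, and universal homeomorphisms do not change \'etale cohomology.

Now let $\cha\K=0$. By Bittner's presentation \cite{Bitt}, there is a motivic invariant with values in $\Q(z)$ sending smooth projective $X$ to $\sum_i\dim H^i(X,\bF_p)z^i$, with $\ell=z^2$. Take a simply connected smooth projective surface with a free action of $C_p^2$, as in \cite{Ser1}. The coefficients of $z$ on the two sides of \eqref{brauer} are $2p$ and $p+1$. So $p$ is bad, and is the only bad prime. Taking products of these invariants, we see that every set of primes is the set of bad primes of some $\Up$.
\end{ex}

\subsection{Finite extensions of visible fields}

\begin{prop}\label{two}
If $2$ is good, every finite extension of a visible field $F$ is $2$-thin, and every finite Galois group over $F$ has cyclic Sylow $2$-subgroups.
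\end{prop}

\begin{proof}
Let $L/F$ be separable of degree $n$. A noncyclic $2$-group maps onto $C_2^2$, so it is enough to show that $L$ has at most one separable quadratic extension.

Suppose $\cha\K\ne2$. For $y\in L^\times$, consider the $F$-variety
\[
X_y=\{(c,x)\in L\times L:c\ne0,\ \Tr_{L/F}(c(x^2/y-1))=0\}.
\]
Let $\nu_y$ be the number of square roots of $y$ in $L$. Projection to $x$ gives
\begin{equation}
|X_y|=\ell^n(\ell^{n-1}-1)+\nu_y\,\ell^{n-1}(\ell-1).
\label{radon}
\end{equation}
The fibre over a visible point $c$ is the quadric $\Tr(cx^2/y)=\Tr c$. Its quadratic form is nondegenerate, of discriminant ${\rm disc}(L)N(c)/N(y)$. Over a $2$-thin field such forms are classified by dimension and discriminant. So if $N(y)$ is a square then $|X_y|=|X_1|$, whence $\nu_y=2$. Thus the norm embeds $L^\times/L^{\times2}$ in $F^\times/F^{\times2}$, which has order at most $2$.

If $\cha\K=2$, visible fields are perfect. Replace $x^2/y-1$ by $x^2+x+y$ for $y\in L$, and let $\nu_y$ count its roots, so that \eqref{radon} still holds. The fibre over $c=d^2$ is $\Tr(dx)^2+\Tr(d^2x)=\Tr(cy)$. It is $\bA^{n-1}$ unless $d$ is a scalar, and then it depends on $y$ only through $\Tr y$. So the trace embeds $L/\wp L$ in $F/\wp F$, where $\wp x=x^2+x$. If $F$ has a quadratic extension $L$, this gives $F\subseteq\wp L$, so $L$ is the only one. Hence $\#(F/\wp F)\le2$, and the claim follows.
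\end{proof}

\begin{prop}\label{tower}
Let $p$ be an odd good prime. If $E$ is obtained from a visible field $F$ by $j$ successive separable quadratic extensions, then $E$ is $p$-thin.
\end{prop}

\begin{proof}
This is clear if $p=\cha\K$. Otherwise we use induction on $j$, for all visible fields at once. The case $j=0$ is Proposition \ref{good}. Assume the result for $j$, and suppose a separable quadratic extension $E'/E$ is not $p$-thin.

The invariant part of $E'^\times/E'^{\times p}$ is $E^\times/E^{\times p}$, so the anti-invariant part is nonzero. Hence some $a\in E'$ of norm $1$ is not a $p$-th power. For every $n\ge1$ the extension $E'(a^{1/p^n})/E$ is dihedral of order $2p^n$. Let $T,T',t$ be as in Lemma \ref{dihedral}. The inclusion of lattices gives an isogeny $T'\to T$ with constant kernel $C_p$.

Thus $T'\times T'\to T\times T$ is a $C_p^2$-torsor. The action of $\SL_2(\Z)$ shows that its $p+1$ intermediate quotients are all isomorphic to $T'\times T$. Apply $\Res_{E/F}$ to these covers. A visible point of the base is an $EF'$-point of $T\times T$, and the class of each fibre is its number of $EF'$-points. By induction $EF'$ is $p$-thin, so these numbers satisfy \eqref{brauer}. Integrating gives $|T'|_E^2+p|T|_E^2=(p+1)|T'|_E|T|_E$, that is,
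\[
\bigl([p]_{-t}-[p]_t\bigr)\bigl([p]_{-t}-p[p]_t\bigr)=0.
\]
As $n$ varies, this contradicts (R4).
\end{proof}

\section{The quotient formula}
\label{s5}

The results of \S\ref{s4} let us pass to a field whose finite Galois groups have odd order. So we first describe the subgroups of odd order in Weyl groups. Write $\Phi_{15}$ for the fifteenth cyclotomic polynomial.

\begin{lem}\label{weyl}
Let $G$ be simple and simply connected, of type other than $A,C,G_2$. Let $H$ be a subgroup of odd order in its Weyl group. Then one of the following holds:
\begin{itemize}
\item[\rm(a)] $H$ fixes a nonzero cocharacter;
\item[\rm(b)] $H$ is a $p$-group for a torsion prime $p$ of $G$;
\item[\rm(c)] $G=E_8$, and $H$ is generated by an element with characteristic polynomial $\Phi_{15}$.
\end{itemize}
\end{lem}

\begin{proof}
In types $B$ and $D$, the group $H$ acts by signed permutations. No orbit contains both $e_i$ and $-e_i$, so an orbit sum gives (a).

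Nontrivial complex irreducible characters of $H$ have odd degree and are not real. So a nontrivial irreducible rational representation $U$ has even dimension, which gives (a) for $E_7$. If $\dim U=2,4,8$, the complex constituents have degree $1$, and $H$ acts through $C_3,C_5,C_{15}$ respectively. If $\dim U=6$, either $H$ acts through $C_7$ or $C_9$, or the constituents have degree $3$ and imaginary quadratic character field. In the last case they restrict to rational characters of degree $3$ on any $C_5$ in the image. So in dimension $6$ the image has order prime to $5$.

Let $w$ be an isometry of odd order, without fixed vectors, of a rational quadratic space. Then $w^{1/2}-w^{-1/2}$ is skew-adjoint and invertible. Taking a Pfaffian, we see that the space has determinant $\det(w-1)$ modulo squares. So $U$ has determinant $3$ if $\dim U=2$, determinant $5$ if $\dim U=4$, and determinant $7$ if $\dim U=6$ and the image has an element of order $7$.

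The reflection representations of $F_4,E_6,E_8$ have determinants $1,3,1$. Suppose (a) fails and $H$ is not a $3$-group. Then $5$ or $7$ divides $\#H$. The decompositions of dimensions $4$, $4+2$, $4+2+2$, $6$ and $6+2$ would give determinants $5,15,5,7,21$, which are impossible. This leaves $4+4$ and $8$, giving (b) and (c).
\end{proof}

\begin{thm}\label{main}
Let $G$ be a connected affine algebraic $\K$-group whose torsion primes are all good. Then $\Up'([X/G])=\Up(X)/\Up(G)$ for every $G$-variety $X$.
\end{thm}

\begin{proof}
By Corollary \ref{crit} we must show $H^1(F,G)=1$ for visible $F$. Split unipotent groups and split tori have trivial $H^1$. Also $H^2_{\rm fppf}(F,\mu)=0$ by Proposition \ref{good} and (G2). So we may assume $G$ is simple and simply connected, and not of type $A$ or $C$. Then $2$ is good.

A finite group with cyclic Sylow $2$-subgroups has a normal $2$-complement. So by Proposition \ref{two} there is a tower $F=F_0\subseteq F_1\subseteq\cdots$ of separable extensions of degree at most $2$ whose union $E$ has no separable extension of even degree. By Propositions \ref{two} and \ref{tower}, each $F_j$, and so $E$, is $p$-thin for every good $p$.

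\smallskip
\noindent{\it Step 1: $H^1(E,G)=1$.} For $G_2$ this holds because an octonion algebra is split by a separable extension of degree at most $2$. For the other types we use induction on the rank.

Let $\xi\in H^1(E,G)$, let $G'$ be the twisted group, and let $T\subset G'$ be any maximal torus. Embed $T$ in $G_E$ as in (G4). The Galois group acts on its cocharacters through a group $H$ as in Lemma \ref{weyl}.

In case (a), $T$ lies in a proper split Levi subgroup. Its derived group is simply connected, and its torsion primes are among those of $G$. So $\xi=1$ by induction. In case (b), $H^1(E,T)=0$ by (G2) and (G3), so again $\xi=1$.

In case (c), $H^1(E,T)$ is killed by $15$, and we may assume it is nonzero. By Proposition \ref{onelarge} and (G3), it is $p$-primary for a single $p\in\{3,5\}$, and $F$ is $p$-large. Since $p$ is good, $p\ne\cha\K$. Let $w\in H$ have order $p$. As $H$ is abelian, $w$ is an $E$-point of $N_{G'}(T)/T$. We claim it lifts to $N_{G'}(T)(E)$. The lifts form a $T$-torsor, so it suffices to find one over the extension $E_1$ of degree $15/p$ over which the Galois action factors through $\langle w\rangle$.

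Over $E_1$, the pair $(G',T)$ is the twist of a split pair $(G,T_0)$ by a cocycle $z$ with values in $T_0\langle n_0\rangle$, where $n_0\in G(\K)$ lifts $w$. The map $w-1$ is an isogeny of $T_0$ of $p$-power degree, and $n_0^p$ lies in its kernel $T_0^w$. So $n_0$ has $p$-power order. By Kummer theory, the Galois character with values in $\langle w\rangle$ lifts to a homomorphism $z_0$ into $\langle n_0\rangle$. Write $z=tz_0$ with $t\in Z^1(E_1,T)$.

The lattice $\Z[\zeta_{15}]$ is free over $\Z[\zeta_p]$. So over $E_1$ the torus $T$ is a power of $\GL_1(L)/\bG_m$, for $L/E_1$ cyclic of degree $p$. The $H^1$ of this last torus embeds $w$-equivariantly in $\Br(E_1)$, so $w-1$ kills $H^1(E_1,T)$. After changing $z$ by a coboundary in $T$, we may therefore assume $t$ takes values in $T_0^w$. Then $z$ commutes with $n_0$, so $n_0$ is an $E_1$-point of $G'$. This proves the claim.

The resulting lift in $G'(E)$ is nontrivial and of $p$-power order. It is semisimple, so lies in a maximal $E$-torus $T_1\subset G'$. The Galois group then fixes a nonzero cocharacter of $T_1$ modulo $p$. Since $\Phi_{15}(1)=1$, the torus $T_1$ is not in case (c). Using $T_1$ in place of $T$ gives $\xi=1$.

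\smallskip
\noindent{\it Step 2: descent.} By Step 1, any $\xi\in H^1(F,G)$ is trivial over some $F_j$. Suppose $j\geq1$ and $F_j/F_{j-1}$ is quadratic. Choose a Borel subgroup of the twisted group over $F_j$ which is opposite to its conjugate. This is possible as it is a nonempty open condition on a rational $F_{j-1}$-variety. The two Borel subgroups meet in a maximal torus $T$, defined over $F_{j-1}$ and split by $F_j$. Since $F_{j-1}$ is $2$-thin, $H^1(F_{j-1},T)=0$. By (G4), $\xi$ is trivial over $F_{j-1}$. Repeating, we get $\xi=1$.
\end{proof}

\section{The converse}
\label{s6}

For simply connected groups, the quotient formula tells us that symbols of degree $3$ vanish over visible fields. To reach symbols of degree $2$ we count elements of reduced norm $1$.

\subsection{The class of $\SL_1(A)$}

\begin{prop}\label{slone}
Let $p\in\{2,3,5\}$, with $\cha\K$ zero or greater than $p$. If $A$ is a central division algebra of degree $p$ over a visible field $F$, then
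\[
|\SL_1(A)|=[p]_{\ell^{p+1}}.
\]
\end{prop}

We treat $p=2,3$ here and $p=5$ in \S\ref{s62}. Every $F'\succ F$ is $p$-large, since $A$ remains division. By Proposition \ref{onelarge}, $F'$ is perfect, and is not $2$-large if $p$ is odd.

Let $\cT$ be the variety of maximal \'etale subalgebras of $A$. Its visible points are fields $L$ of degree $p$. Their Galois groups are $C_p\rtimes C_m$ with $m\mid p-1$; the groups $A_5,S_5$ are excluded because their Sylow $2$-subgroups are not cyclic. Call $m$ the {\it type\/} of $L$. By (R5) there is a function $\delta_m$ on $\cT$ with value $1$ at visible points of type $m$ and $0$ at the others. Put $\tau_m=\int_\cT\delta_m$.

Let $u$ be the function $L\mapsto|\SL_1(L)|$ on $\cT$. Its value is $[p]_\ell$ in type $1$, by Hilbert's Theorem 90. Its value is $[p]_{-\ell}$ in type $2$, by Lemma \ref{dihedral}.

Each nonscalar visible point of $A$ lies in exactly one $L$. Applying this to $A$ and to $\SL_1(A)$ gives
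\begin{equation}
|\cT|=\sum_m\tau_m=\frac{\ell^{p^2}-\ell}{\ell^p-\ell},\qquad
|\SL_1(A)|=p-p|\cT|+\int_\cT u.
\label{count}
\end{equation}
For $p=2$ we get $2+[3]_\ell(\ell-1)=1+\ell^3$, as required.

For odd $p$, apply the same principle to the cone $\Tr x=\Tr x^2=0$, using the reduced trace. Over a $2$-thin field, a nondegenerate quadratic form of dimension $2n$ is a sum of $n-1$ hyperbolic planes and a binary form. Its nonzero zeros therefore have class $(\ell^n-\epsilon)(\ell^{n-1}+\epsilon)$, where $\epsilon=1$ if the discriminant is a square and $\epsilon=-1$ otherwise. On the trace zero part of $A$ we have $\epsilon=1$, since $\PGL_p$ is connected. On that of $L$ we have $\epsilon=1$ exactly when the Galois group consists of even permutations.

For $p=3$ this gives $2(\ell-1)\tau_1=(\ell^4-1)(\ell^3+1)$. With $\tau_1+\tau_2=[4]_{\ell^2}$ we find $\tau_1-\tau_2=\ell+2\ell^3+\ell^5$. So
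\[
|\SL_1(A)|=3+(\ell^2-2)[4]_{\ell^2}+\ell(\tau_1-\tau_2)=1+\ell^4+\ell^8.
\]

For $p=5$ it gives
\[
(\ell^{12}-1)(\ell^{11}+1)=(\tau_1+\tau_2)(\ell^2-1)(\ell+1)+\tau_4(\ell^2+1)(\ell-1).
\]
Together with \eqref{count}, this yields
\begin{equation}
\tau_1+\tau_2=\frac{(\ell^{12}-1)(\ell^{10}+1)}{2(\ell^2-1)},\qquad
\tau_4=\frac{(\ell^{12}-1)(\ell^{10}-1)}{2(\ell^2+1)}.
\label{taus}
\end{equation}

\subsection{Algebras of degree five}
\label{s62}

Let $p=5$. Let $u'$ be the function on $\cT$ given by the quadratic twist of $\SL_1(L)$ by the sign character of $L$. Thus $u'=u$ in types $1$ and $2$. We need two more identities. The first is a counting analogue of the cyclicity theorems of Rowen and Saltman \cite{RoS1,RoS2}.

\begin{lem}\label{qtorus}
There is $z\in\bar R(F)$ with
\[
z=4(\ell-1)^2\int_\cT\delta_1u'=4(\ell+1)^2\int_\cT\delta_2u'=2(\ell^2+1)\int_\cT\delta_4u'.
\]
\end{lem}

\begin{proof}
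Fix a primitive fifth root of unity $\omega\in\K$. Let $Q$ be the $\K$-algebra with basis $x_v$ for $v\in\Z^2$, and product $x_vx_{v'}=\omega^{\det(v,v')}x_{v+v'}$. It is the symbol algebra $(a,b)$ over its centre $\K[a^{\pm1},b^{\pm1}]$, where $a=x_{(5,0)}$ and $b=x_{(0,5)}$. The rotation $g:(i,j)\mapsto(-j,i)$ acts on $Q$, sending $a$ to $b$ and $b$ to $a^{-1}$.

Let $Z$ be the $F$-variety of algebra homomorphisms $\rho:Q\to A$, and put $z=|Z|$. The group $C_4=\langle g\rangle$ acts freely on $Z$. We first show that
\begin{equation}
|Z/C_2|=|Z/C_4|=z.
\label{zz}
\end{equation}
Put $a'=b(a+1)^2/(a(b+1)^2)$ and $\beta=(ab-1)/(a-b)$. Then $g(a')=1/a'$ and $g(\beta)=-1/\beta$, and
\[
b=\frac{1+a\beta}{a+\beta},\qquad a'=\frac{(1+a\beta)(1+\beta/a)}{(1+\beta)^2}.
\]
So $\K(a',\beta)$ is the fixed field of $g^2$ in $\K(a,b)$. Symbols with a constant entry vanish, so $(1+y,y)=0$ for all $y\neq0,-1$. Hence in $\Br(\K(a,b))$,
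\[
(a',\beta)=(a,1+a\beta)-(a,1+\beta/a)=(a,ab)=(a,b).
\]
Now $g$ inverts both $a'$ and $b'=\sqrt{-1}\,\beta$, so we can repeat the substitution. Thus for $m=2,4$ the fixed field of $C_m$ is $\K(a_m,b_m)$, with $(a_m,b_m)=(a,b)$ over $\K(a,b)$.

Restriction along an extension of degree $m$ is injective on $5$-torsion. So the algebra over the fixed field obtained by descent from $Q$ is $(a_m,b_m)$. Hence $Z/C_m\to\bG_m^2/C_m$ and $Z\to\bG_m^2$ are isomorphic over dense open subsets defined over $\K$. All visible points lie over these subsets. Indeed, $A$ remains division over extensions of degree dividing $4$, whereas $(a,b)$ splits by Tsen's theorem if $a,b$ are algebraically dependent over $\K$. This proves \eqref{zz}.

Let $z_m$ be the integral over $Z/C_4$ of the function which detects decomposition group $C_m$ in the cover $Z$. Then $|Z|=4z_1$, $|Z/C_2|=2z_1+2z_2$ and $|Z/C_4|=z_1+z_2+z_4$. Hence
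\begin{equation}
z_1=z_2=z/4,\qquad z_4=z/2.
\label{zm}
\end{equation}

Let $\cT'$ parametrize pairs $(L,\sigma)$, with $L\in\cT$ and $\sigma$ an automorphism of $L$ of order $5$. Define $Z\to\cT'$ by taking $L$ generated by $\rho(x_{(1,2)})$, and $\sigma$ to be conjugation by $\rho(x_{(0,1)})$. Modulo $5$, the vector $(1,2)$ is an eigenvector of $g$ with eigenvalue of order $4$. So the map is $C_4$-equivariant, where $C_4\cong\bF_5^\times$ acts by taking powers of $\sigma$.

Over a visible $L$ of type $m$, the cover $\cT'/C_4\to\cT$ has exactly one rational point, since the Galois group normalizes just one subgroup of order $5$ in $S_5$. This point has decomposition group $C_m$ in $\cT'$. We compute the fibre of $Z/C_4$ over it.

Geometrically, the fibre consists of pairs $(x,y)$, with $x\ne0$ in a given eigenline of $\sigma$ and $y$ inducing $\sigma$. The torus $\Hom(\Z^2,\bG_m)$ acts freely by rescaling. The quotient is a torsor under $T_L/T_L^\sigma$, where $T_L=\GL_1(L)/\bG_m$ acts by conjugation. These actions descend to our fibre, with $\Hom(\Z^2,\bG_m)$ replaced by its twist $S_m$ through $C_m$. By (R2) and (R3),
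\[
|S_1|=(\ell-1)^2,\qquad |S_2|=(\ell+1)^2,\qquad |S_4|=\ell^2+1.
\]
By Skolem--Noether, the $T_L/T_L^\sigma$-torsor has a point over an extension of degree $m$. The same holds for all $S_m$-torsors. By (G3) these torsors are trivial at visible points, so the fibre has class $|S_m|\,|T_L/T_L^\sigma|$.

Finally, the cocharacter lattices of $T_L$, $\SL_1(L)$ and $T_L/T_L^\sigma$ are $\Z[\zeta_5]$, $\mathfrak p=(1-\zeta_5)$ and $\mathfrak p^{-1}$. We have $\sqrt5\,\mathfrak p^{-1}=\mathfrak p$, and $\bF_5^\times$ acts on $\sqrt5$ by the sign character. So $|T_L/T_L^\sigma|=u'(L)$ and $z_m=|S_m|\int_\cT\delta_mu'$. Now use \eqref{zm}.
\end{proof}

The second identity uses the moduli of six lines in the plane. This is birational to the Coble fourfold, whose equivariant geometry in Cheltsov, Kuznetsov and Shramov \cite{CKS} suggested the argument.

\begin{lem}\label{pentagon}
At a visible point $L$ of type $4$ we have $u(L)+u'(L)=2(\ell^4-\ell^2+1)$.
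\end{lem}

\begin{proof}
Replace $F$ by the field of the point. The Galois group of $L$ is the group $H$ of affine maps of $\bF_5$. Let $F_2$ be the quadratic extension given by its sign character. For a quasiprojective $\K$-variety $X$ with $H$-action, write $\langle X\rangle$ for the class of its twist by the Galois closure of $L$. A visible point of the twist which lies in a closed subset defined over $\K$ lies in all its $H$-translates.

Let $T=\{(x_i)_{i\in\bF_5}:\prod x_i=1\}$, and let $T/\pm$ be its quotient by inversion. Then $u=\langle T\rangle$, and $u'$ is obtained by making odd elements of $H$ act with an extra inversion. Each $F'\succ F$ has just one quadratic extension, namely $F_2F'$. So each visible point of the twist of $T/\pm$ has two rational preimages in total in these two tori. Thus
\begin{equation}
u+u'=2\langle T/\pm\rangle.
\label{kummer}
\end{equation}

Blow up $1\in T$, remove the proper transforms of the divisors $x_i=1$ and $x_ix_j=1$ for $i\ne j$, and divide by inversion. Call the result $W$. The translates of each removed divisor have empty intersection, so no visible points are lost. Inversion fixes the exceptional $\bP^3$ pointwise. Hence
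\begin{equation}
\langle W\rangle=\langle T/\pm\rangle-1+[4]_\ell.
\label{blow}
\end{equation}

For $j\in\bF_5^\times$, define $t^{(j)}\in\bG_m^5/\bG_m$ by $t^{(j)}_{i+j}/t^{(j)}_{i-j}=x_i$. The five coordinates of $t^{(j)}$ define a morphism $f_j$ from $W$ to the moduli space $\mathcal M$ of five distinct points on $\bP^1$. We have $f_{-j}=f_j$ and
\begin{equation}
t^{(-2)}_i=t^{(1)}_{i+2}\,t^{(1)}_{i+3}.
\label{sides}
\end{equation}
The map $f=(f_1,f_2):W\to\mathcal M^2$ is $H$-equivariant, where $H$ relabels the points and odd elements also exchange the factors. We describe its fibres.

The blowup of $\bP^4$ at $(1:\cdots:1)$ is a $\bP^1$-bundle over $\bP^3$, with fibres parametrized by $\alpha\mapsto(P_i-\alpha)_i$. Using $t^{(1)}$, we can thus regard a point of $W$ as five points $P_i\in\bP^1$ and an unordered pair $\{\alpha,\beta\}$, possibly equal, modulo $\PGL_2$. When $\alpha\ne\beta$, the $t^{(1)}_i$ are the values at $P_i$ of a coordinate $t$ with zero $\alpha$ and pole $\beta$.

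Embed $\bP^1$ as a conic, and let $\lambda$ be the line cutting out $\alpha+\beta$. The chord through $t,t'$ meets $\lambda$ at a point with coordinate $tt'$. So by \eqref{sides}, $f_2$ is the configuration cut on $\lambda$ by the five sides $s_i=P_{i+2}P_{i+3}$. In the dual plane, $f_1^{-1}(P)$ is therefore the complement of the ten lines joining the points $s_i$, and $f_2$ projects the $s_i$ from $\lambda$.

Blow up the five points $s_i$ and contract the conic $C$ through them. This gives the quintic del Pezzo surface $\overline{\mathcal M}$ and realizes $f_2$, since the five cross-ratios of $f_2$ are given by the pencils of conics through four of the $s_i$. The conic $C$ is contracted to $P$ itself. To see this, compute the cross-ratio of $s_1,\ldots,s_4$ on $\lambda=s_0$, where $t_2=0$ and $t_3=\infty$. We get the points $(\infty,t_0t_4,t_0t_1,0)$, which have the same cross-ratio as $(t_1,0,\infty,t_4)$. The other cross-ratios follow by cyclic symmetry.

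So over the diagonal $\Delta\subset\mathcal M^2$, the fibre of $f$ is $C$ minus the five points $s_i$. Over a pair $(P,P')$ sharing none of the five cross-ratios, the fibre is one point. By cyclic symmetry, every visible point is of one of these two kinds. In the first case the $s_i$ form a closed point of degree $5$ on a conic, so the fibre has class $\ell+1$.

The twist of the variety of five distinct points in $\bP^1$ has class $\ell^5-\ell$, as its visible points are the nonscalar elements of $LF'$. Torsors under $\PGL_2$ are trivial over $F'$ and $F_2F'$. So $\langle\Delta\rangle=(\ell^5-\ell)/(\ell^3-\ell)=\ell^2+1$. The twist of $\mathcal M^2$ is the Weil restriction from $F_2$ of the twist of $\mathcal M$, and the same count gives $\langle\mathcal M^2\rangle=\ell^4+1$. Hence
\[
\langle W\rangle=\ell^4+1+\ell(\ell^2+1).
\]
The lemma follows from \eqref{kummer} and \eqref{blow}.
\end{proof}

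\begin{proof}[Proof of Proposition \ref{slone} for $p=5$]
Lemma \ref{qtorus} gives
\[
z=4(\ell-1)(\ell^5-1)\tau_1=4(\ell+1)(\ell^5+1)\tau_2.
\]
Substituting in \eqref{taus}, we find $z=(\ell^6-1)(\ell^{20}-1)$. By Lemmas \ref{qtorus} and \ref{pentagon},
\begin{align*}
\int_\cT u&=\frac z{4(\ell-1)^2}+\frac z{4(\ell+1)^2}
-\frac z{2(\ell^2+1)}+2(\ell^4-\ell^2+1)\tau_4\\
&=[5]_{\ell^6}+5\bigl([6]_{\ell^4}-1\bigr).
\end{align*}
Since $|\cT|=[6]_{\ell^4}$, equation \eqref{count} gives $|\SL_1(A)|=[5]_{\ell^6}$.
\end{proof}

\subsection{The groups satisfying the quotient formula}

\begin{thm}\label{converse}
Let $G$ be a connected affine algebraic $\K$-group, and suppose $\cha\K$ is not a torsion prime of $G$. Then $G$ satisfies \eqref{quot} if and only if all its torsion primes are good.
\end{thm}

\begin{proof}
One direction is Theorem \ref{main}. For the other, suppose $H^1(F,G)=1$ for all visible $F$, and let $p$ be a torsion prime.

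Torsors under the reductive quotient lift to $G$, since twisted forms of commutative smooth connected unipotent groups have trivial $H^2$. So we may assume $G$ reductive. A split maximal torus of $G$ maps onto $G/G^{\rm ss}$ on $F$-points, and $\mu$ lies in a split torus of $\tilde G$. Hence the maps
\[
H^1(F,\tilde G)\longrightarrow H^1(F,G^{\rm ss})\longrightarrow H^1(F,G)
\]
have trivial kernels, and all three sets are trivial. By (G2), Corollary \ref{crit} and Proposition \ref{good}, it suffices to show that every symbol algebra $A=(a,b)$ of degree $p$ over a visible field $F$ splits.

Suppose first that $\mu(\K)$ has an element $z$ of order $p$. Let $y\in\tilde G(\K)$ lift a Coxeter element $c$. As $c-1$ is an isogeny of the maximal torus, some $x$ in that torus has $[y,x]=z$. Both $x$ and $y$ have finite order, and after replacing them by powers we may assume their orders are powers of $p$. Let $\chi_a,\chi_b$ be Kummer characters of $a,b$ with values in $\Z_p$. Then $x^{\chi_a}y^{\chi_b}$ defines a homomorphism from the Galois group of $F$ to $G^{\rm ss}(\K)$. Its coboundary is $\pm(a,b)\in H^2(F,\langle z\rangle)$. This group embeds in $H^2_{\rm fppf}(F,\mu)$, since $\mu$ is a product of groups $\mu_n$. As $H^1(F,G^{\rm ss})=1$, the algebra $A$ splits.

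Otherwise $p$ is a torsion prime of a simple factor of $\tilde G$. Then $p\le5$, and $\cha\K$ is zero or greater than $p$. By (G5) and (G2), the reduced norm of $A$ is surjective over every $F'\succ F$. So $|\GL_1(A)|=(\ell-1)|\SL_1(A)|$ by (R3). If $A$ were division, (R2) and Proposition \ref{slone} would give
\[
0=[p^2]_\ell-[p]_{\ell^{p+1}}=\ell\,[p]_\ell\,[p-1]_{\ell^{p+1}}.
\]
This is impossible, since the right side is a unit.
\end{proof}

We can also describe the error in the quotient formula. Let $I_G\subseteq\La$ be the ideal generated by all $\Up'([X/G])-\Up(X)/\Up(G)$.

\begin{cor}
We have $I_G\subseteq\sum_p\mathfrak b_p$, summed over the torsion primes of $G$, with equality if $\cha\K$ is not among them. If $G$ and $H$ have no torsion prime in common, then $I_GI_H=0$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} with $\La/\sum_p\mathfrak b_p$ in place of $\La$, and Theorem \ref{converse} with $\La/I_G$. The last part follows from Theorem \ref{onebad}.
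\end{proof}

This applies to the universal invariant, for which $\La$ is the Grothendieck ring of stacks tensored with $\Q$. So in characteristic zero the torsor relations of \cite{BeDh,Eke1}, imposed in that ring, depend only on the torsion primes of the group. Combining Theorems \ref{onebad} and \ref{converse} with Example \ref{examples} gives:

\begin{cor}
Let $\cha\K=0$ and let $\La$ be an integral domain. There is a unique $p(\Up)$, either zero or a prime, such that a connected affine group $G$ satisfies \eqref{quot} if and only if $p(\Up)$ is not a torsion prime of $G$. Zero and every prime occur as $p(\Up)$, with $\La=\Q(z)$.
\end{cor}

One case remains open. When $p=\cha\K$ is a torsion prime of $G$, Theorem \ref{main} still holds, but we have proved its converse only for $G=\PGL_p$, in Proposition \ref{good}.

\end{document}
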